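# Singular SPDEs with arbitrarily correlated coefficients: sharp thresholds and a new counterterm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clozeau and Singh proved local well-posedness of the g-PAM and $\phi^{K+1}_2$ equations for coefficients $a=A(\sigma*\xi+\mu)$, where $\xi$ is the driving noise and $\sigma,\mu$ are of class $C^2$, respectively $C^3$. We remove the structural assumption. Outside one null set, the renormalised solutions converge for every elliptic $a\in\mathcal C^\alpha$, provided $\alpha>1$ for g-PAM and $\alpha>2$ for $\phi_2^{K+1}$. Both thresholds are sharp. Below them we treat Malliavin differentiable coefficients of any positive Hölder regularity. Here one further counterterm suffices, and in general it cannot be omitted.

## 1. Introduction

### 1.1 The equations

We treat two cases in parallel.

* **(PAM)** $M=\mathbb T^2$ and $\nu=1$.
* **(Φ)** $M=(\mathbb R/\ell\mathbb Z)\times\mathbb T^2$, with $\ell\ge10$ and the parabolic distance $|z|=|t|^{1/2}+|x|$, and $\nu=2$.

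Thus $2\nu$ is the scaling dimension of $M$. We write $\mathcal C^s=B^s_{\infty,\infty}$, with norm $\|\cdot\|_s$, and $H^s$ for the Hölder–Zygmund and Sobolev spaces in this scaling.

Let $\xi$ be white noise on $M$. Let $\rho$ be smooth, even, supported in the unit ball and of integral one. Let $\rho_\delta$ be its rescaling at scale $\delta\in(0,1]$, and put $\xi_\delta=\rho_\delta*\xi$.

Periodicity in time is only a convenience, since we solve on subintervals of $[0,1]$. Given white noise on $\mathbb R\times\mathbb T^2$, extend its restriction to $|t|<\ell/2$ periodically and modify the coefficient outside $[0,1]$. For compactly supported $\sigma$ and large $\ell$, this changes neither $\xi_\delta$ nor $\sigma*\xi$ on $[0,1]\times\mathbb T^2$.

Let $\mathcal S$ be the set of symmetric positive definite $2\times2$ matrices, and put
$$\mathcal E(\alpha,N)=\{a:M\to\mathcal S\ :\ \|a\|_\alpha\le N,\ a\ge N^{-1}I\}.$$
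For $b\in\mathcal S$, let $Z^b(t,x)$ be the heat kernel of $\partial_t-b:\nabla^2$ on $\mathbb R^2$, and let $G^b=\int_0^1Z^b\,dt$. The counterterms of [CS] are
$$c^0_\delta(b)=(G^b*\rho_\delta*\rho_\delta)(0),\qquad c^{ij}_\delta(b)=\int_{\mathbb R^2}(\partial_iG^b*\rho_\delta)(\partial_jG^b*\rho_\delta)$$
in case (PAM), and $c_\delta(b)=\|(\mathbf 1_{[0,1]}(t)Z^b)*\rho_\delta\|^2_{L^2(\mathbb R^3)}$ in case (Φ). For a Hölder continuous forcing $\Xi_\delta$ on $M$, the two equations are
$$\partial_tu-a:\nabla^2u=\sum_{i,j}f_{ij}(u)\big(\partial_iu\,\partial_ju-c^{ij}_\delta(a)g(u)^2\big)+g(u)\big(\Xi_\delta-c^0_\delta(a)g'(u)\big),\tag{1}$$
$$\partial_tu-a:\nabla^2u=-H_K(u,c_\delta(a))+\Xi_\delta .\tag{2}$$
Here $H_K(\cdot,c)$ is the Hermite polynomial with variance $c$. For $\Xi_\delta=\xi_\delta$ these are exactly the equations of [CS].

**Definition.** Let $a\in\mathcal E(\alpha,N)$. We call $(a,\Xi_\delta)$ *renormalisable* if the following holds.

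* **(PAM)** For all $f_{ij},g\in C^\infty(\mathbb R)$, $\eta>0$ and $u_0\in\mathcal C^\eta(\mathbb T^2)$, there is $T>0$ such that the mild solutions $u_\delta$ of (1) with datum $u_0$ exist on $[0,T]$ for all $\delta\in(0,1]$. They converge uniformly on $[0,T]\times\mathbb T^2$ as $\delta\to0$.
* **(Φ)** For all $K\ge1$, $0<\eta<\min(\alpha,2/K)$ and $u_0\in\mathcal C^{-\eta}(\mathbb T^2)$, the same holds for (2), with convergence in $\mathcal C^{-\eta}(\mathbb T^2)$ uniformly in $t\le T$.

### 1.2 Previous results

Deterministic regular coefficients are treated by Singh [S], Hairer and Singh [HS] and, for general subcritical equations, Broux, Singh and Steele [BSS]. Hoshino and Takano [HT] treat (1) with $f_{ij}=0$ and a deterministic scalar Hölder coefficient.

For correlated coefficients, the best well-posedness results I know are Theorems 1.7 and 1.9 of Clozeau and Singh [CS]. They give convergence in probability for $\Xi_\delta=\xi_\delta$ and
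$$a=A(h),\qquad h=\sigma*\xi+\mu .\tag{3}$$
There $A$ is uniformly elliptic and bounded with all its derivatives, and $\sigma,\mu$ are $C^2$ in case (PAM) and $C^3$ in case (Φ). The authors ask for more general correlation structures. In their Remark 1.12 they note that $a\in C^{1,\alpha}$ of the form (3) could be treated for g-PAM, and they expect $a\in C^\alpha$ with any $\alpha>0$ to suffice for $\phi_2^{K+1}$.

Clozeau [C] later considered the divergence form $\phi^4_2$ equation on the plane, with $a=A(\sigma*\xi)$ and Hölder continuous $\sigma$. He proved moment bounds, uniform in $\delta$, for the renormalised stochastic objects. Both works rely on the form (3).

### 1.3 New results

**Theorem 1 (arbitrary dependence).** There is an event $\Omega_0$ of probability one on which $(a,\xi_\delta)$ is renormalisable for every $\alpha>\nu$, every $N$ and every $a\in\mathcal E(\alpha,N)$. The time $T$ and the convergence are uniform over $a\in\mathcal E(\alpha,N)$ and over bounded sets of initial data. Almost surely, the limits for two mollifiers agree for all $a$.

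In particular, $a$ and $u_0$ may depend on $\xi$ in any way. No structure, moment bound or Malliavin differentiability is needed.

The coefficients of [CS] lie in $\mathcal C^\alpha$ for some $\alpha>\nu$. So Theorem 1 covers both of their main theorems, with almost sure convergence. There is one caveat on initial data. The range $\eta<1/10$ stated in [CS] is contained in ours when $K\le20$. For larger $K$ we keep the usual condition $K\eta<2$, which the fixed point argument needs for $u^K$ to be integrable at $t=0$.

To go below the threshold, put
$$L_a=\partial_t+1-a:\nabla^2\quad\text{on }M,$$
with $\partial_t$ omitted in case (PAM). Let $\mathsf D$ be the Malliavin derivative, so that $\mathsf Da_{ij}(z)$ is a random element of $L^2(M)$.

**Hypothesis (M).** We have $a\ge\lambda I$ for a constant $\lambda>0$, and $a(z)\in\mathbb D^{1,p}$ for all $z$ and all $p<\infty$. For some $\alpha\in(0,1)$, the variable $\|a\|_\alpha+\|\mathsf Da\|_{C^\alpha(M;H^\alpha)}$ has all moments.

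Define a new counterterm and its frozen version by
$$\tau_\delta(z)=\sum_{i,j}\big[\partial_i\partial_jL_a^{-1}(\rho_\delta*\mathsf Da_{ij}(z))\big](z),$$
$$\tau^{\rm loc}_\delta(z)=\sum_{i,j}\big[\partial_i\partial_jL_b^{-1}(\rho_\delta*\mathsf Da_{ij}(z))\big](z)\Big|_{b=a(z)} .$$

**Theorem 2 (any Hölder exponent).** Assume (M). The following hold almost surely, each with a limit independent of $\rho$.

* (a) $(a,\xi_\delta-\tau_\delta)$ is renormalisable.
* (b) If $\sup_z\|\mathsf Da(z)\|_\gamma<\infty$ for some $\gamma>0$, then $(a,\xi_\delta)$ is renormalisable.
* (c) If $a\in\mathcal C^\gamma$ and $\mathsf Da\in C(M;L^p(M))$, where $0<\gamma<1$ and $2\nu/\gamma<p<\infty$, then $(a,\xi_\delta-\tau_\delta^{\rm loc})$ is renormalisable.

For the fields (3) we have $\mathsf Da(z)=A'(h(z))\,\sigma(z-\cdot)$. So (M) holds when $A\in C_b^2$ is uniformly elliptic, $\mu$ is Hölder continuous, and $\sigma\in H^\gamma$ for some $\gamma>0$. The last condition is equivalent to Hölder continuity of $\sigma*\xi$.

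Part (b) shows that the $C^2$ and $C^3$ assumptions of [CS] on $\sigma,\mu$ can both be replaced by Hölder continuity of any order. In part (c), $\tau^{\rm loc}_\delta(z)$ is, for these fields, a deterministic function of $h(z)$.

**Theorem 3 (sharpness).** In both cases there is $\sigma\in H^\nu\cap B^0_{\infty,\infty}$ such that $a=(2-\tanh(\sigma*\xi))I$ almost surely has the following properties.

* It belongs to $\mathcal C^\nu$.
* Let $u_\delta$ solve the linear equation ($f_{ij}=0$ and $g=1$, respectively $K=1$) with $\Xi_\delta=\xi_\delta$ and $u_0=0$. Then $\int u_\delta\varphi\to+\infty$ for every nonzero $\varphi\ge0$ in $C_c^\infty((0,1)\times\mathbb T^2)$.

So Theorem 1 fails at $\alpha=\nu$, and Theorem 2(b) fails at $\gamma=0$. Changing $c^0_\delta$, $c_\delta^{ij}$ or $c_\delta$ cannot help, since they do not appear in the linear equation. The expectation in [CS, Remark 1.12] is therefore correct for Hölder continuous $\sigma$ and $\mu$, but false if only $a$ is required to be Hölder continuous.

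**Method and credit.** Constructing the stochastic objects for all constant coefficients and then substituting $b=a(z)$ is an idea from quasilinear SPDEs [OW, FG, GH]. We use it to reduce both equations to one linear estimate (Proposition 8). The reduction uses the Da Prato–Debussche decomposition [DD] for (2). For (1) it uses the Doss–Sussmann transformation [Do, Su], whose linear case is the transformation of [HL]. Malliavin differentiation of the Green function was suggested in [CS] and used in [C]. We need only its first derivative.

**Convention.** A family indexed by $\delta$ *converges* in a normed space if it is bounded on $(0,1]$ and has a limit as $\delta\to0$.

## 2. Linear estimates

Frequencies are written $\zeta=(\omega,k)$, with $\omega=0$ in case (PAM). Put $\langle\zeta\rangle=(16+\omega^2+|k|^4)^{1/4}$ and $\delta\zeta=(\delta^2\omega,\delta k)$. Let $\Delta_j$, $j\ge0$, be Littlewood–Paley blocks, so that $\|f\|_s=\sup_j2^{js}\|\Delta_jf\|_{L^\infty}$. Multiplication is continuous from $\mathcal C^\alpha\times\mathcal C^s$ to $\mathcal C^s$ when $|s|<\alpha$.

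A Fourier multiplier $p$ has *order* $r$ if $|\partial_\omega^m\partial_k^np|\lesssim\langle\zeta\rangle^{r-2m-|n|}$ for all $m,n$. By rescaling, the kernel $p_j$ of $\Delta_jp$ then satisfies
$$\|(1+2^j|\cdot|)p_j\|_{L^q}\lesssim2^{j(r+2\nu-2\nu/q)},\qquad\|p_j(\cdot-y)-p_j\|_{L^2}\lesssim\min(1,2^j|y|)\,2^{j(r+\nu)}.\tag{4}$$
The multiplier $L_b^{-1}$ and all its $b$-derivatives have order $-2$, locally uniformly in $b\in\mathcal S$.

We use two classical facts. For $a\in\mathcal E(\beta,N)$, $0<\beta<1$ and $1<p<\infty$,
$$L_a:\mathcal C^{2+\beta}\to\mathcal C^\beta\quad\text{and}\quad L_a:W^{2,p}\to L^p\quad\text{are isomorphisms},\tag{5}$$
with inverses bounded uniformly on $\mathcal E(\beta,N)$. In case (Φ), $W^{2,p}$ is the parabolic Sobolev space.

The first fact is Schauder's theorem [K1]. The second is in [K2] for $L_a+m$ with $m$ large. It follows for $L_a$, which is then Fredholm of index zero and has dense range by the first fact. Uniformity follows from compactness of $\mathcal E(\beta,N)$ in $C(M)$.

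**Lemma 4.** Let $-\alpha<s<0$ and $0<\varepsilon<\min(\alpha,1)$. Suppose $\varphi$ has Fourier support in $\{\langle\zeta\rangle\lesssim2^j\}$ and $\|(1+2^j|\cdot|)\varphi\|_{L^1}\le1$. Then
$$\big|[\varphi*((a-a(z))f)](z)\big|\lesssim2^{-j(s+\varepsilon)}\|a\|_\alpha\|f\|_s .$$

*Proof.* Split $f=\sum_{i\le j+n_0}\Delta_if+\sum_{i>j+n_0}\Delta_if$, with $n_0$ a large constant. The first sum is $O(2^{-js}\|f\|_s)$ in $L^\infty$, and $|a(w)-a(z)|\lesssim|w-z|^\varepsilon\|a\|_\alpha$. This gives the bound for the first part.

For $i>j+n_0$, only frequencies of $a$ of size comparable to $2^i$ contribute. The $i$-th term is therefore $O(2^{-i(\alpha+s)}\|a\|_\alpha\|f\|_s)$. Since $\alpha+s>0$, summing over $i$ gives the factor $2^{-j(\alpha+s)}\le2^{-j(s+\varepsilon)}$. ∎

Let $P_{t,r}$, $0\le r<t\le1$, be the evolution operator of $\partial_t-a:\nabla^2$ on $\mathbb T^2$.

**Lemma 5.** Let $-\alpha<s<0$. The following hold uniformly over $a\in\mathcal E(\alpha,N)$.

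1. $L_a:\mathcal C^{s+2}\to\mathcal C^s$ is an isomorphism.
2. $\|P_{t,r}f\|_{\gamma'}\lesssim(t-r)^{-(\gamma'-\gamma)/2}\|f\|_\gamma$ for $s<\gamma\le\gamma'<s+2$, with norms taken on $\mathbb T^2$.

*Proof.* Let $m\ge0$. When $M=\mathbb T^2$ we also allow complex $m$ with $\operatorname{Re}m\ge0$. As in (4), the kernel of $\Delta_j(L_b+m)^{-1}$ has weighted $L^1$ norm $O((4^j+|m|)^{-1})$.

For $u\in\mathcal C^{s+2}$ and $f=(L_a+m)u$ we have
$$(L_b+m)u=f+(a-b):\nabla^2u .\tag{6}$$
Apply $\Delta_j(L_b+m)^{-1}$, evaluate at $z$, and take $b=a(z)$. Lemma 4, with $s-\varepsilon$ in place of $s$ and $\varepsilon$ small, gives
$$\|u\|_{s+2}+|m|\,\|u\|_s\lesssim\|f\|_s+\|u\|_{s+2-\varepsilon}.$$
For large $|m|$ the last term is absorbed by interpolation. The method of continuity along $(1-r)I+ra$, $r\in[0,1]$, then shows that $L_a+m$ is an isomorphism.

Hence $L_a$ is Fredholm of index zero. Moreover $L_a(L_a+m)^{-1}f=f-m(L_a+m)^{-1}f$, and the last term is two degrees smoother than $f$. Iterating reduces the equation $L_au=f$ to one with Hölder continuous right side, which is solved by (5). So $L_a$ is onto, and hence bijective. Uniformity holds because $\mathcal E(\alpha,N)$ is compact in $\mathcal C^{\alpha'}$ for $|s|<\alpha'<\alpha$. This proves part 1.

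For part 2, put $E_0=\mathcal C^s(\mathbb T^2)$ and $E_1=\mathcal C^{s+2}(\mathbb T^2)$. The estimate for complex $m$ shows that $a(t):\nabla^2$ is uniformly sectorial on $E_0$ with domain $E_1$. As an element of $\mathcal L(E_1,E_0)$ it is Hölder continuous in $t$, because $t\mapsto a(t)\in\mathcal C^{\alpha'}(\mathbb T^2)$ is.

Under these two hypotheses the Sobolevskii–Tanabe theorem [L, §6.1] says that $P_{t,r}$ is bounded on $E_0$ and on $E_1$, and has norm $O((t-r)^{-1})$ from $E_0$ to $E_1$. Real interpolation gives part 2. ∎

## 3. Reduction to a linear estimate

Put $\mathfrak d=(1,\partial_1,\partial_2)$ in case (PAM), with components indexed by $0,1,2$. Put $\mathfrak d=1$ in case (Φ). In both cases $\mathfrak dL_b^{-1}$ has order $-\nu$. Define the stationary Gaussian fields
$$Y^b_\delta=\mathfrak dL_b^{-1}\xi_\delta,\qquad b\in\mathcal S .$$
For a field $V^b$ depending on $b$, write $V^{[a]}(z)=V^{a(z)}(z)$.

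Let $\mathcal Y^s=\mathcal C^s(\mathbb T^2)$ in case (PAM), and $\mathcal Y^s=C(\mathbb R/\ell\mathbb Z;\mathcal C^s(\mathbb T^2))$ in case (Φ). Multiplication $\mathcal C^\varepsilon(M)\times\mathcal Y^{-\kappa}\to\mathcal Y^{-\kappa}$ is continuous for $0<\kappa<\varepsilon$.

**Lemma 6.** There is an event $\Omega_0$ of probability one on which the following hold for all $\kappa,\alpha,N>0$.

* $\xi_\delta$ converges to $\xi$ in $\mathcal C^{-\nu-\kappa}$.
* For every Wick product $W^b_\delta$ of components of $Y_\delta^b$, the field $W_\delta^{[a]}$ converges in $\mathcal Y^{-\kappa}$, uniformly over $a\in\mathcal E(\alpha,N)$.

Almost surely, the limits for two mollifiers agree for all $a$.

*Proof.* The first assertion is standard. For the second, let $W$ have degree $n$, and let $V_\delta$ be any $b$-derivative of $W^b_\delta$. By multilinearity, $V_\delta$ is a finite sum of Wick products of $n$ fields, each obtained from $\xi_\delta$ by a multiplier of order $-\nu$.

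Let $0<\theta<1/n$. We have $|\hat\rho(\delta\zeta)-\hat\rho(\delta'\zeta)|\lesssim|\delta-\delta'|^\theta\langle\zeta\rangle^\theta$. Put $d=|\delta-\delta'|+|t-t'|^{1/2}$. By Wick's theorem, the spatial Fourier coefficients satisfy
$$\mathbb E|\hat V_\delta(t,k)-\hat V_{\delta'}(t',k)|^2\lesssim d^{2\theta}\sum_{\substack{\zeta_1,\dots,\zeta_n\\k_1+\dots+k_n=k}}\ \prod_i\langle\zeta_i\rangle^{-2\nu+2\theta}\lesssim d^{2\theta}\langle k\rangle^{-2+2n\theta}.$$
In case (Φ) we first used $\sum_\omega\langle\zeta\rangle^{-4+2\theta}\lesssim\langle k\rangle^{-2+2\theta}$. The same bound without $d^{2\theta}$ holds for $\hat V_\delta(t,k)$ itself. Its $L^2$ limit is obtained by replacing $\hat\rho$ by $1$, so it does not depend on $\rho$.

Different modes $k$ are orthogonal. Choose $n\theta<\kappa$. Hypercontractivity, Besov embedding and Kolmogorov's criterion give $\mathbb E\|V\|_*\lesssim1$, locally uniformly in $b$, where
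$$\|V\|_*=\sup_\delta\|V_\delta\|_{\mathcal Y^{-\kappa}}+\sup_{\delta\ne\delta'}|\delta-\delta'|^{-\theta/4}\|V_\delta-V_{\delta'}\|_{\mathcal Y^{-\kappa}} .$$

All $a\in\mathcal E(\alpha,N)$ take values in one compact subset of $\mathcal S$. Choose $\chi\in C_c^\infty(\mathcal S)$ equal to one on it. On a cube in $\mathbb R^3$ containing the support of $\chi$, expand in a Fourier series:
$$\chi(b)W^b_\delta=\sum_{m\in\mathbb Z^3}\phi_m(b)W_{m,\delta}.$$
Integration by parts in $b$ gives $\mathbb E\|W_m\|_*\lesssim(1+|m|)^{-5}$. Hence $\sum_m(1+|m|)\|W_m\|_*<\infty$ almost surely, and this event does not involve $a$.

We may assume $\kappa<\alpha<1$. Then $\|\phi_m(a)\|_\alpha\lesssim1+|m|$ on $\mathcal E(\alpha,N)$. So $W^{[a]}=\sum_m\phi_m(a)W_m$ is bounded in $\|\cdot\|_*$ uniformly in $a$, which implies the claimed convergence. Finally, intersect over countably many $W,\kappa,\alpha,N$. ∎

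Put $\tilde c^{ij}_\delta(b)=\mathbb E[Y^b_{\delta,i}Y^b_{\delta,j}]$ for $i,j\in\{1,2\}$ in case (PAM), and $\tilde c_\delta(b)=\mathbb E[(Y_\delta^b)^2]$ in case (Φ).

**Lemma 7.** The functions $c_\delta-\tilde c_\delta$, $c^{ij}_\delta-\tilde c^{ij}_\delta$ and $\sum b_{ij}c_\delta^{ij}-c^0_\delta$ converge in $C^1_{\rm loc}(\mathcal S)$, with limits independent of $\rho$.

*Proof.* Each constant is the pairing of $\rho_\delta*\rho_\delta$ with a locally integrable kernel. By the semigroup property, the kernels of $c_\delta$ (for $|t|<1$) and $c^{ij}_\delta$ are
$$\tfrac12\int_{|t|}^{2-|t|}Z^b(r,x)\,dr,\qquad-\int_0^2\min(r,2-r)\,\partial_i\partial_jZ^b(r,x)\,dr .$$
The kernels of $\tilde c_\delta$ and $\tilde c_\delta^{ij}$ are the periodisations of
$$\tfrac12\int_{|t|}^\infty e^{-r}Z^b(r,x)\,dr,\qquad-\int_0^\infty re^{-r}\partial_i\partial_jZ^b(r,x)\,dr .$$
The functions $(1-e^{-r})Z^b$ and $r(1-e^{-r})\nabla^2Z^b$ are bounded, as are their $b$-derivatives. The nonzero translates in the periodisations contribute smooth functions near the origin. So the differences of the kernels, and their $b$-derivatives, are jointly continuous near the origin. This proves the first two claims.

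Finally, $b:\nabla^2Z^b=\partial_rZ^b$. Integrating by parts in $r$ shows that $\sum b_{ij}c^{ij}_\delta-c^0_\delta$ has the smooth kernel $-\int_1^2Z^b\,dr$. ∎

**Proposition 8.** Fix a realisation in $\Omega_0$. Let $a\in\mathcal E(\alpha,N)$ with $\alpha>0$, and put $X_\delta=L_a^{-1}\Xi_\delta$. Suppose that
$$R_\delta:=\mathfrak dX_\delta-Y_\delta^{[a]}\quad\text{converges in }\mathcal C^\varepsilon(M)\text{ for some }\varepsilon>0.\tag{7}$$
Then $(a,\Xi_\delta)$ is renormalisable. The limiting solution depends on the approximation only through the limits in (7) and Lemmas 6 and 7. If (7) is uniform in $a$, then $T$ and the convergence are uniform in $a$ and over bounded sets of initial data.

*Proof.* Throughout, $\kappa>0$ is small. Norms of $v(t)$ are taken on $\mathbb T^2$.

**Case (Φ).** The addition formula for Hermite polynomials gives
$$H_n(X_\delta,c_\delta(a))=\sum_{k=0}^n\binom nkH_k\big(Y^{[a]}_\delta,\tilde c_\delta(a)\big)\,H_{n-k}\big(R_\delta,(c_\delta-\tilde c_\delta)(a)\big).$$
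The first factor converges in $\mathcal Y^{-\kappa}$ by Lemma 6. The second converges in a Hölder space of positive exponent, by (7) and Lemma 7. So the left side converges in $\mathcal Y^{-\kappa}$ for every $\kappa>0$.

For $v=u-X_\delta$, equation (2) becomes
$$v(t)=P_{t,0}(u_0-X_\delta(0))+\int_0^tP_{t,r}\Big(X_\delta-\sum_{k=0}^K\binom Kkv^kH_{K-k}(X_\delta,c_\delta(a))\Big)(r)\,dr .$$
Choose $s\in(-\min(\alpha,2),-\eta)$. Then choose $\kappa<\eta$ so small that $2\kappa<s+2$ and
$$\theta:=1-\tfrac{3\kappa}2-\tfrac{K(\eta+2\kappa)}2>0.$$

Use the norm $\sup_{t\le T}t^{(\eta+2\kappa)/2}\|v(t)\|_{2\kappa}$. On balls, the bracket has size and Lipschitz constant $O(r^{-K(\eta+2\kappa)/2})$ in $\mathcal C^{-\kappa}$. By Lemma 5, the integral has size and Lipschitz constant $O(t^\theta)$ in $\mathcal C^{2\kappa}$.

For small $T$, independent of $\delta$, we therefore have a contraction. Its fixed point is locally Lipschitz in $u_0-X_\delta(0)$ and in the fields $H_n(X_\delta,c_\delta(a))$. Inserting the fixed point in the equation gives convergence in $\mathcal C^{-\eta}$, uniformly on $[0,T]$.

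**Case (PAM).** By Lemma 6 and (7), $X_\delta$ and $\nabla X_\delta$ converge in $\mathcal C^{-\kappa}$. So $X_\delta$ converges in $\mathcal C^{1-\kappa}$. Dropping the index $\delta$, put
$$Q_{ij}:=\partial_iX\,\partial_jX-c^{ij}(a)=({:}Y_iY_j{:})^{[a]}+Y_i^{[a]}R_j+R_iY_j^{[a]}+R_iR_j+(\tilde c^{ij}-c^{ij})(a).$$
This converges in $\mathcal C^{-\kappa}$. By Lemma 7, so does $Q_0:=\sum a_{ij}Q_{ij}+\sum a_{ij}c^{ij}(a)-c^0(a)$.

Replace $f_{ij}$ and $g$ by compactly supported functions that agree with them on $\{|u|\le\|u_0\|_{L^\infty}+1\}$. Let $\Psi(x,v)$ be the flow defined by $\partial_x\Psi=g(\Psi)$ and $\Psi(0,v)=v$. Put $J=\partial_v\Psi>0$. Then $\partial_x^2\Psi=gg'$ and $\partial_xJ=g'J$.

Substitute $u=\Psi(X,v)$ and use $-a:\nabla^2X=\Xi-X$. The term $g(u)\Xi$ cancels, and (1) becomes
$$\begin{aligned}J\,(\partial_tv-a:\nabla^2v)={}&gX+gg'Q_0+g^2\sum f_{ij}Q_{ij}+J\sum\big(2g'a_{ij}+g(f_{ij}+f_{ji})\big)\partial_iX\,\partial_jv\\&+\sum\big(a_{ij}\partial_vJ+J^2f_{ij}\big)\partial_iv\,\partial_jv .\end{aligned}$$
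The initial datum is $v(0)=\Psi(-X,u_0)$. The factors $g,g',f_{ij},J^{\pm1},\partial_vJ$ are smooth functions of $(X,v)$.

We may assume $\eta\le1/2$. Take $\kappa<\min(\eta/5,\alpha/2)$ and use the norm
$$\sup_{t\le T}\big(\|v(t)\|_\eta+t^{(1+2\kappa-\eta)/2}\|v(t)\|_{1+2\kappa}\big).$$
Every term on the right contains at most one factor in $\mathcal C^{-\kappa}$. Its other factors lie in $\mathcal C^{2\kappa}$, and at most two of them are derivatives of $v$. On balls, the right side divided by $J$ therefore has size and Lipschitz constant $O(r^{\eta-1-2\kappa})$ in $\mathcal C^{-\kappa}$ at time $r$.

Apply Lemma 5 with $s=-2\kappa$. For $\gamma\in\{\eta,1+2\kappa\}$,
$$\int_0^t(t-r)^{-(\gamma+\kappa)/2}r^{\eta-1-2\kappa}\,dr\lesssim t^{(\eta-\gamma)/2}\,T^{(\eta-5\kappa)/2}.$$
So the mild equation is a contraction for small $T$, independent of $\delta$. Its fixed point is locally Lipschitz in $(u_0,X,Q_0,Q_{ij})$. Hence $u_\delta=\Psi(X_\delta,v_\delta)$ converges uniformly.

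For fixed $\delta$, all data are Hölder continuous, and so is $\nabla^2X_\delta$ by (5). Thus $v_\delta$ is a classical solution for $t>0$, which justifies the change of variables.

Finally, the Gaussian bound on the fundamental solution gives $\|P_{t,0}v(0)-v(0)\|_{L^\infty}\lesssim t^{\eta/2}$. The integral term is $O(T^{(\eta-5\kappa)/2})$ in $L^\infty$. After decreasing $T$ we have $|u_\delta|\le\|u_0\|_{L^\infty}+1$ for all $\delta$, so $u_\delta$ solves the original equation. ∎

## 4. Proof of Theorem 1

Define the freezing error
$$\mathcal R_af(z)=(\mathfrak dL_a^{-1}f)(z)-(\mathfrak dL_b^{-1}f)(z)\big|_{b=a(z)}.$$
For $\Xi_\delta=\xi_\delta$ we have $R_\delta=\mathcal R_a\xi_\delta$.

Let $\Gamma^b_j$ be the kernel of $\Delta_j\mathfrak dL_b^{-1}$, and put $\mathcal T_a=\nabla^2L_a^{-1}$. For smooth $f$ we have $\mathcal R_af=\sum_jr_j$, where, by (6),
$$\begin{aligned}r_j(z)&:=(\Delta_j\mathfrak dL_a^{-1}f)(z)-(\Gamma_j^{a(z)}*f)(z)\\&\phantom{:}=\int_M\Gamma_j^{a(z)}(z-w)\,(a(w)-a(z)):\mathcal T_af(w)\,dw .\end{aligned}\tag{8}$$

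Let $\alpha>\nu$, $0<\kappa<\min(1/4,\alpha-\nu)$ and $s=-\nu-\kappa$. By Lemma 5, $\|L_a^{-1}f\|_{s+2}\lesssim\|f\|_s$. Apply Lemma 4, with $\varepsilon=1/2$, to the second line of (8). Together with (4), this gives
$$\|r_j\|_{L^\infty}\lesssim2^{-j\nu}2^{-j(s+1/2)}\|f\|_s=2^{j(\kappa-1/2)}\|f\|_s .$$

Now estimate the two terms in the first line of (8) separately. The functions $\mathfrak dL_a^{-1}f$, $\mathfrak dL_b^{-1}f$ and $\partial_b\mathfrak dL_b^{-1}f$ are $O(\|f\|_s)$ in $\mathcal C^{-\kappa}$, and $a\in\mathcal C^{1/2}$. Therefore
$$\|r_j\|_{1/2}\lesssim2^{j(\kappa+1/2)}\|f\|_s .$$

Interpolation gives $\|r_j\|_{1/8}\lesssim2^{j(\kappa-1/4)}\|f\|_s$, which is summable. Hence
$$\sup_{a\in\mathcal E(\alpha,N)}\|\mathcal R_af\|_{1/8}\lesssim\|f\|_{-\nu-\kappa}.$$
On $\Omega_0$, $\xi_\delta$ converges to $\xi$ in $\mathcal C^{-\nu-\kappa}$. So (7) holds uniformly in $a$, with a limit independent of $\rho$. Proposition 8 completes the proof. ∎

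## 5. Proof of Theorem 2

For rough $a$ we use a weaker bound, namely that $\mathcal R_a$ has a square integrable kernel. Write $f^y=f(\cdot-y)$ for translates. We argue separately for each component of $\mathfrak d$.

**Lemma 9.** Let $0<\beta<1$. For each elliptic $a\in\mathcal C^\beta$ there are $k_z(a)\in L^2(M)$ with $\mathcal R_af(z)=\langle k_z(a),f\rangle$ for all smooth $f$. The map $a\mapsto k(a)\in C^{\beta/3}(M;L^2(M))$ is smooth. It and each of its derivatives are bounded on $\mathcal E(\beta,N)$. Moreover $k_z(a)^y=k_{z+y}(a^y)$.

*Proof.* Put $\psi_{j,z}(w)=\Gamma_j^{a(z)}(z-w)(a(w)-a(z))$. By (4) with $r=-\nu$,
$$\|\psi_{j,z}\|_{L^2}\lesssim2^{-j\beta},\qquad\|\psi_{j,z}-\psi_{j,z'}\|_{L^2}\lesssim(2^j|z-z'|)^\beta .$$
A weighted geometric mean gives $\|\psi_{j,z}-\psi_{j,z'}\|_{L^2}\lesssim2^{-j\beta/3}|z-z'|^{\beta/3}$.

Every derivative of $\psi_{j,z}$ in $a$ obeys the same bounds. Indeed, each of its terms is a product of three factors: $\Gamma_j^b$ or one of its $b$-derivatives, values of the directions at $z$, and one increment between $z$ and $w$ of $a$ or of a direction. Thus $\psi=\sum_j\psi_j$ is a smooth function of $a$ with values in $C^{\beta/3}(M;L^2)$.

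By (5), $a\mapsto\mathcal T_a\in\mathcal L(L^2)$ is smooth, with derivatives bounded on $\mathcal E(\beta,N)$. By (8) we may take $k_z=\mathcal T_a^*\psi_z$. The last claim follows from $\mathcal R_{a^y}f^y=(\mathcal R_af)^y$. ∎

Let $\mathsf I$ be the Skorokhod integral. We use two standard facts [N, §1.3 and Proposition 1.5.4]:
$$\|\mathsf I(F)\|_{L^p(\Omega)}\lesssim\|F\|_{\mathbb D^{1,p}(L^2(M))},\qquad\mathsf I(Ge)=G\,\xi(e)-\mathsf D_eG .\tag{9}$$
Here $1<p<\infty$, $G\in\mathbb D^{1,2}$ is scalar, $e\in L^2(M)$, and $\mathsf D_eG=\langle\mathsf DG,e\rangle$.

Assume (M) and put $\beta=\alpha/4$.

**Step 1: localisation.** For a large even integer $q$, let $B$ be the space with norm
$$\|a\|_B^q=\int|a|^q+\iint\frac{|a(z)-a(z')|^q}{|z-z'|^{2\beta q}}\,dz\,dz' .$$
By Sobolev embedding, $\mathcal C^{2\beta}\subset B\subset\mathcal C^\beta$. The function $\|\cdot\|_B^q$ is a continuous polynomial on $B$.

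Fix $N$ and $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,N]$. On the open convex set $U=\{a\in B:a>\frac\lambda2I\}$, define
$$F_z(a)=\chi(\|a\|_B^q)\,k_z(a).$$
By Lemma 9, $F:U\to C^{\beta/3}(M;L^2)$ is smooth, and it and each of its derivatives are bounded. Also $F_z(a)^y=F_{z+y}(a^y)$. Since $N$ is arbitrary, it suffices to prove (7) almost surely on the event $E_N=\{\|a\|_B^q<N\}$.

**Step 2: chain rule.** Let $\xi'$ be an independent copy of $\xi$, with expectation $\mathbb E'$. Put $\dot a(z)=\xi'(\mathsf Da(z))$. Given $\xi$, this field is Gaussian. By (M) and Kolmogorov's criterion, $\|\dot a\|_{3\beta}$ has all moments.

Let $G:U\to L^2(M)$ be bounded, with two bounded derivatives. We claim that $G(a)\in\mathbb D^{1,p}(L^2)$ for all $p$, and that
$$\mathsf D_eG(a)=G'(a)\mathsf D_ea,\qquad\|\mathsf DG(a)\|^2_{L^2\otimes L^2}=\mathbb E'\|G'(a)\dot a\|^2_{L^2}.\tag{10}$$
For the Fejér means of $a$, which are still at least $\lambda I$, this is the finite-dimensional chain rule. The Fejér means of $a$ and $\dot a$ converge in $B$ in every moment, because $\|a\|_{3\beta}$ and $\|\dot a\|_{3\beta}$ have all moments. Closedness of $\mathsf D$ gives the claim.

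**Step 3: the Skorokhod integral converges.** Write $F_z=F_z(a)$. Applying (10) to $F_z-F_{z'}$ gives
$$\|F_z-F_{z'}\|_{\mathbb D^{1,p}(L^2)}\lesssim|z-z'|^{\beta/3}.$$
Next, write
$$F_z^y-F_z=\big(F_{z+y}(a^y)-F_z(a^y)\big)+\big(F_z(a^y)-F_z(a)\big).$$
We have $\|a^y-a\|_B\lesssim|y|^\beta\|a\|_{3\beta}$, and likewise for $\dot a$. By (10) and the bounds on $F'$ and $F''$,
$$\|F_z^y-F_z\|_{\mathbb D^{1,p}(L^2)}\lesssim|y|^{\beta/3}.$$

Set $S_\delta(z)=\mathsf I(\rho_\delta*F_z)$ and $S_0(z)=\mathsf I(F_z)$. We have $\rho_\delta*F_z=\int\rho(y)F_z^{\delta y}\,dy$, where $\delta y$ is the scaled dilation, and $|\delta y-\delta'y|\lesssim|\delta-\delta'|^{1/2}$. So (9) gives, for every $p$,
$$\|S_\delta(z)-S_{\delta'}(z')\|_{L^p(\Omega)}\lesssim|z-z'|^{\beta/3}+|\delta-\delta'|^{\beta/6}.$$
By Kolmogorov's criterion, $S$ has a jointly Hölder continuous version on $[0,1]\times M$. Thus almost surely $S_\delta$ converges in some $\mathcal C^\varepsilon$. Its limit $S_0$ does not involve $\rho$.

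**Step 4: the trace.** Let $(e_n)$ be the real trigonometric orthonormal basis of $L^2(M)$. Since $\rho$ is even, $\rho_\delta*e_n=\lambda_ne_n$, with $\lambda_n$ rapidly decreasing for fixed $\delta>0$. Apply (9) term by term to $\rho_\delta*F_z=\sum_n\lambda_n\langle F_z,e_n\rangle e_n$. This gives
$$\langle F_z,\xi_\delta\rangle=S_\delta(z)+\sum_n\lambda_n\langle\mathsf D_{e_n}F_z,e_n\rangle .\tag{11}$$

On $E_N$ the cut-off equals one near $a$. The derivative of $L_a^{-1}f$ in a direction $a'$ is $L_a^{-1}(a':\nabla^2L_a^{-1}f)$. So on $E_N$, by (10) and the definition of $\mathcal R_a$,
$$\langle\mathsf D_{e_n}F_z,e_n\rangle=\big[\mathfrak dL_a^{-1}(\mathsf D_{e_n}a:\mathcal T_ae_n)\big](z)-\sum_{i,j}\mathsf D_{e_n}a_{ij}(z)\,(\mathfrak d\partial_i\partial_jL_b^{-2}e_n)(z)\Big|_{b=a(z)} .$$

Now $\sum_n\lambda_n\mathsf D_{e_n}a_{ij}(w)\,e_n=\rho_\delta*\mathsf Da_{ij}(w)$ for each $w$. Hence
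$$\sum_n\lambda_n\mathsf D_{e_n}a:\mathcal T_ae_n=\tau_\delta.$$
This series converges absolutely in $\mathcal C^\beta$. Indeed $\|\mathsf D_{e_n}a\|_\beta$ is bounded, and $\|\mathcal T_ae_n\|_\beta$ grows polynomially by (5). In particular, $\tau_\delta$ is Hölder continuous.

Thus (11) becomes, on $E_N$,
$$\mathcal R_a\xi_\delta=S_\delta+\mathfrak dL_a^{-1}\tau_\delta-p_\delta,\qquad p_\delta(z)=\sum_{i,j}\big[\mathfrak d\partial_i\partial_jL_b^{-2}(\rho_\delta*\mathsf Da_{ij}(z))\big](z)\Big|_{b=a(z)}.\tag{12}$$
Both sides are continuous in $(\delta,z)\in(0,1]\times M$. So almost surely (12) holds for all $(\delta,z)$ at once.

The multiplier $\mathfrak d\partial_i\partial_jL_b^{-2}$ and its $b$-derivatives have order $-\nu$. They therefore map $H^{\alpha/2}$ into $H^{\alpha/2+\nu}\subset\mathcal C^{\alpha/2}$. By (M), $\rho_\delta*\mathsf Da$ converges to $\mathsf Da$ in $C^\alpha(M;H^{\alpha/2})$. Restricting to the diagonal and setting $b=a(z)$ shows that $p_\delta$ converges in $\mathcal C^{\alpha/2}$, with a limit independent of $\rho$.

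For $\Xi_\delta=\xi_\delta-\tau_\delta$, identity (12) says that $R_\delta=S_\delta-p_\delta$. So (7) holds, and Proposition 8 proves (a).

**Step 5: parts (b) and (c).** By Lemma 5, $\mathfrak dL_a^{-1}$ maps $L^\infty$ boundedly into $\mathcal C^{1/2}$. So (7) is preserved when a uniformly convergent family is added to $\Xi_\delta$. It suffices to show that $\tau_\delta$, respectively $\tau_\delta-\tau_\delta^{\rm loc}$, converges uniformly to a limit independent of $\rho$.

In (b) we may assume $\gamma\le\alpha$. Then $\rho_\delta*\mathsf Da(z)\to\mathsf Da(z)$ in $\mathcal C^{\gamma/2}$, uniformly in $z$. Since $\mathcal T_a$ is bounded on $\mathcal C^{\gamma/2}$ by (5), $\tau_\delta$ converges uniformly.

In (c), let $\Theta_l^b$ be the kernel of $\Delta_l\partial_i\partial_jL_b^{-1}$, a multiplier of order zero. Argue as in (8), and use (4), (5) and Hölder's inequality. For $b=a(z)$ this gives
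$$\big|\partial_i\partial_j(L_a^{-1}-L_b^{-1})f(z)\big|\lesssim\sum_l\big\||\cdot|^\gamma\Theta^b_l\big\|_{L^{p'}}\|\mathcal T_af\|_{L^p}\lesssim\sum_l2^{l(2\nu/p-\gamma)}\|f\|_{L^p}\lesssim\|f\|_{L^p}.$$
The set $\{\mathsf Da(z):z\in M\}$ is compact in $L^p$, so $\rho_\delta*\mathsf Da(z)\to\mathsf Da(z)$ in $L^p$ uniformly in $z$. Hence $\tau_\delta-\tau_\delta^{\rm loc}$ converges uniformly. ∎

## 6. Proof of Theorem 3

Put $\vartheta=2-\tanh$ and
$$\sigma(z)=\sum_\zeta\frac{e^{i\zeta\cdot z}}{\langle\zeta\rangle^{2\nu}\log\langle\zeta\rangle},\qquad h=\sigma*\xi,\qquad a=\vartheta(h)I .$$

**Regularity.** For large $j$, the $j$-th dyadic shell contains $\asymp2^{2\nu j}$ frequencies. Hence
$$\|\Delta_j\sigma\|_{L^\infty}\lesssim j^{-1},\qquad\|\Delta_j\sigma\|_{L^2}\lesssim2^{-\nu j}j^{-1}.$$
So $\sigma\in H^\nu\cap B^0_{\infty,\infty}$, and $\sigma\in L^p$ for every $p<\infty$. Thus (M) and the hypothesis of Theorem 2(c) hold.

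Bernstein's inequality gives $\|\Delta_jh\|_{L^\infty}\lesssim\|\Delta_jh\|_{L^j}$. Gaussian moments give
$$\mathbb E\|\Delta_jh\|_{L^j}^j\le(Cj^{-1/2}2^{-\nu j})^j.$$
By Markov's inequality and the Borel–Cantelli lemma, $h\in\mathcal C^\nu$ almost surely. This space is stable under composition with smooth functions, so $a\in\mathcal C^\nu$.

**The counterterm diverges.** We have $\mathsf Da(z)=\vartheta'(h(z))\sigma(z-\cdot)I$ and $\vartheta'<0$. Since $\sigma$ and $\rho$ are even,
$$\tau^{\rm loc}_\delta(z)=|\vartheta'(h(z))|\sum_\zeta m_{\vartheta(h(z))}(\zeta)\,\frac{\hat\rho(\delta\zeta)}{\langle\zeta\rangle^{2\nu}\log\langle\zeta\rangle},\qquad m_r(\zeta)=\operatorname{Re}\frac{|k|^2}{i\omega+1+r|k|^2}.$$
For $r\in[1,3]$ we have $0\le m_r\le1$. Also $m_r\gtrsim1$ when $k\neq0$ and $|\omega|\le|k|^2$, which holds for a fixed proportion of each large dyadic shell.

Moreover
$$|\hat\rho(\delta\zeta)-\mathbf 1_{\delta\langle\zeta\rangle\le1}|\lesssim\min\big(\delta\langle\zeta\rangle,(\delta\langle\zeta\rangle)^{-1}\big).$$
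So replacing $\hat\rho(\delta\zeta)$ by the indicator changes the sum by $O(1)$. The sum is therefore at least $c\sum_{1\le j\le\log_2(1/\delta)}j^{-1}-C$, uniformly in $z$. Since $h$ is bounded, $\min_M\tau^{\rm loc}_\delta\to+\infty$ almost surely.

**Conclusion.** Let $\tilde u_\delta$ solve the linear equation with forcing $\xi_\delta-\tau_\delta^{\rm loc}$ and zero datum. Let $X_\delta=L_a^{-1}(\xi_\delta-\tau^{\rm loc}_\delta)$. In cases (PAM) and (Φ) respectively,
$$\tilde u_\delta(t)=X_\delta-P_{t,0}X_\delta+\int_0^tP_{t,r}X_\delta\,dr,\qquad\tilde u_\delta(t)=X_\delta(t)-e^{-t}P_{t,0}X_\delta(0).$$
By the proof of Theorem 2(c), $X_\delta$ converges in $\mathcal Y^{-\kappa}$ for every $\kappa>0$. By Lemma 5, $\tilde u_\delta$ converges as a distribution on $(0,1)\times\mathbb T^2$.

The difference $u_\delta-\tilde u_\delta$ solves the linear equation with forcing $\tau^{\rm loc}_\delta$ and zero datum. For small $\delta$ and $t\le1$, the maximum principle gives
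$$u_\delta(t,x)-\tilde u_\delta(t,x)\ge e^{-1}\,t\,\min_M\tau_\delta^{\rm loc}.$$
Hence $\int u_\delta\varphi\to+\infty$ for every nonzero test function $\varphi\ge0$. ∎
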